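\documentclass{amsart}

\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\B{\mathbf{B}}
\def\cS{\mathcal{S}}
\def\Ros{\operatorname{Ros}}
\def\wRos{\operatorname{wRos}}
\def\Var{\operatorname{Var}}

\begin{document}

\title[The CLT and Rosenthal's inequality]{On the Central Limit Theorem and Rosenthal's Inequality in Banach Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{\textit{Key Words and Phrases:} central limit theorem, pregaussian random variable, Rosenthal's inequality, quantile truncation, stable type.}
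\subjclass[2020]{Primary 60B12; Secondary 60F05, 60E15, 46B09}

\begin{abstract}
A Banach space valued random variable that satisfies the central limit theorem is pregaussian and has tail $o(t^{-2})$. These two conditions are known to be sufficient when the space satisfies Rosenthal's inequality $\Ros(p)$ for some $p>2$. Ledoux and Talagrand (Probability in Banach Spaces, 1991) left open whether this is true only in such spaces. We prove that it is. We also identify the geometric obstruction: the two conditions fail to be sufficient exactly when the space contains finite families of vectors whose Gaussian average is negligible, although most of their $n$-tuples are almost orthonormal. Finally, for every $p\ge2$, the weak-type Rosenthal inequality of order $p$ is shown to be equivalent to $\Ros(r)$ for some $r>p$.
\end{abstract}

\maketitle

\section{Introduction and Main Results}\label{sec:intro}

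Let $X$ be a random variable with values in a real separable Banach space $(\B,\|\cdot\|)$, and write $S_n(X)$ for a sum of $n$ independent copies of $X$. We say that $X$ satisfies the central limit theorem (CLT) if $S_n(X)/\sqrt n$ converges in distribution. We call $X$ \emph{pregaussian} if there is a centered Gaussian random variable $G(X)$ in $\B$ such that $\E f(X)=0$ and $\E f^2(X)=\E f^2(G(X))$ for all $f\in\B^*$. In every Banach space, the CLT implies that
\begin{equation}\label{nec}
X\text{ is pregaussian}\quad\text{and}\quad\lim_{t\to\infty}t^2\,\P(\|X\|>t)=0
\end{equation}
(see \cite[Section 10.1]{LT}). Let us say that $\B$ has the \emph{CLT property} if, conversely, every $\B$-valued $X$ satisfying \eqref{nec} satisfies the CLT.

Spaces of cotype $2$ have this property, and so does $L_p$ for $2<p<\infty$, by a theorem of Pisier and Zinn \cite{PZ}. Gin\'e and Zinn \cite{GZ} showed that $\ell_2(\ell_p)$ does not have it when $2<p<\infty$, although this space is of type $2$. The positive results rest on a vector-valued form of Rosenthal's inequality \cite{Ro}, which was studied in detail by Ledoux \cite{Le85}.

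\begin{definition}
Let $1\le p<\infty$. The space $\B$ satisfies $\Ros(p)$ if there is a constant $C$ such that
\begin{equation}\label{ros}
\E\Big\|\sum_{i=1}^nX_i\Big\|^p\le C\Big(\sum_{i=1}^n\E\|X_i\|^p+\E\Big\|\sum_{i=1}^nG(X_i)\Big\|^p\Big)
\end{equation}
for all independent pregaussian $X_1,\dots,X_n$, the $G(X_i)$ being taken independent.
\end{definition}

\begin{proposition}[{see Ledoux and Talagrand \cite[Theorem 10.10]{LT}}]\label{prop:known}
If $\B$ satisfies $\Ros(p)$ for some $p>2$, then $\B$ has the CLT property.
\end{proposition}

Ledoux and Talagrand \cite[Section 10.2]{LT} leave open whether the converse of Proposition \ref{prop:known} holds, and we know of no later answer. The question is suggested by the laws of large numbers, for which the corresponding theory is complete. For random variables $X_1,\dots,X_n$, put
\[
\Delta_p(X_1,\dots,X_n)=\Big(\sup_{t>0}t^p\sum_{i=1}^n\P(\|X_i\|>t)\Big)^{1/p}.
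\]
This is the quantity that appears in the Marcus--Pisier inequality \cite{MP}. The next statement collects results of Maurey and Pisier \cite{MaP}, Krivine \cite{Kr}, Marcus and Woyczy\'nski \cite{MW} and others. It serves only as a model and is not used in our proofs.

\begin{proposition}[{see \cite[Chapter 9]{LT}}]\label{prop:stable}
For $1<p<2$, each of the following is equivalent to $\B$ being of stable type $p$.
\begin{itemize}
\item[(i)] $S_n(X)/n^{1/p}\to0$ in probability whenever $X$ is symmetric and $t^p\P(\|X\|>t)\to0$.
\item[(ii)] $\B$ is of Rademacher type $r$ for some $r>p$.
\item[(iii)] $\E\|\sum_iX_i\|\le C\Delta_p(X_1,\dots,X_n)$ for all independent symmetric $X_i$.
\item[(iv)] $\B$ does not contain the spaces $\ell_p^n$ uniformly.
\end{itemize}
\end{proposition}

Hechner and Heinkel \cite{HH} and Li, Qi, and Rosalsky \cite{LQR} combined inequalities of the form (iii) with truncation at quantiles to refine the Marcinkiewicz--Zygmund strong law. Th\`anh \cite{Th} extended this method and showed that the refined law also characterizes stable type. In this paper we carry the method over to the CLT and prove the converse of Proposition \ref{prop:known}, together with a counterpart of each item in Proposition \ref{prop:stable}.

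We need some notation. Let $\cS$ be the class of symmetric $\B$-valued random variables that take finitely many values. Put $\|X\|_q=(\E\|X\|^q)^{1/q}$ and, for pregaussian $X$,
\[
\gamma(X)=\|G(X)\|_2 .
\]
The Euclidean norm of $b\in\R^n$ is written $|b|$. The letters $g_i$ and $\xi_i$ denote independent standard normal variables and independent random signs, independent of everything else.

\begin{definition}
Let $2\le p<\infty$. The space $\B$ satisfies the weak Rosenthal inequality $\wRos(p)$ if there is a constant $C$ such that, for all independent $X_1,\dots,X_n\in\cS$,
\begin{equation}\label{wros}
\E\Big\|\sum_{i=1}^nX_i\Big\|\le C\Big(\Delta_p(X_1,\dots,X_n)+\gamma\Big(\sum_{i=1}^nX_i\Big)\Big).
\end{equation}
\end{definition}

\begin{definition}\label{def:system}
Let $n\ge1$ and $0<\varepsilon<1$. A finite sequence $x_1,\dots,x_N$ in $\B$ is an \emph{$(n,\varepsilon)$-system} if
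\begin{equation}\label{sys1}
\Big\|\sum_{i=1}^Ng_ix_i\Big\|_2\le\varepsilon\sqrt N
\end{equation}
and at least $(1-\varepsilon)N^n$ of the $n$-tuples $(i_1,\dots,i_n)\in\{1,\dots,N\}^n$ satisfy
\begin{equation}\label{sys2}
(1-\varepsilon)|b|\le\Big\|\sum_{k=1}^nb_kx_{i_k}\Big\|\le(1+\varepsilon)|b|\quad\text{for all }b\in\R^n.
\end{equation}
\end{definition}

Thus a small random sample from such a system looks orthonormal, while the whole family is far from orthonormal. Our main result is the following.

\begin{theorem}\label{thm:main}
For a real separable Banach space $\B$, the four conditions below are equivalent.
\begin{itemize}
\item[(i)] $\B$ has the CLT property.
\item[(ii)] $\B$ satisfies $\Ros(p)$ for some $p>2$.
\item[(iii)] $\B$ satisfies $\wRos(2)$.
\item[(iv)] For some $n$ and $\varepsilon$, the space $\B$ contains no $(n,\varepsilon)$-system.
\end{itemize}
\end{theorem}

The passage from (iii) to (ii) is a special case of a self-improvement that holds at every exponent $p\ge 2$.

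\begin{theorem}\label{thm:open}
Let $2\le p<\infty$. Then $\B$ satisfies $\wRos(p)$ if and only if it satisfies $\Ros(r)$ for some $r>p$.
\end{theorem}

\begin{remark}
(i) Weak-type Rosenthal inequalities and their connection with the CLT go back to Ledoux \cite{Le85}, and we claim no novelty for the equivalence of (i) and (iii) in Theorem \ref{thm:main}. What is new is that these conditions imply (ii) and are equivalent to (iv).

(ii) No single exponent $p>2$ works for all spaces with the CLT property. Also, $\Ros(p)$ itself does not self-improve. Both facts are seen in Example \ref{ex:lr}.
\end{remark}

\begin{corollary}\label{cor}
Suppose that $\B$ has the CLT property.
\begin{itemize}
\item[(i)] If $2<r<\infty$, and $\mu$ is a $\sigma$-finite measure with $L_r(\mu)$ separable, then $L_r(\mu;\B)$ has the CLT property.
\item[(ii)] If $\B$ is of cotype $s$ for every $s>2$, then $\B$ is of cotype $2$.
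\end{itemize}
\end{corollary}

Earlier results on the CLT in $\ell_r(\B)$ can be found in \cite{GZ,Le83}.

Our starting point is the argument of \cite[Section 3]{Th}. There the summands are cut at the quantile $u_n$ of order $1-1/n$ of $\|X\|$. The part above $u_n$ is estimated term by term, and the part below is estimated through $\Delta_r$ with an exponent $r>p$. In that setting the larger exponent is supplied by Proposition \ref{prop:stable}. Here it has to be produced, and one cut is not enough. We cut at a geometric sequence of quantiles and add the resulting layers one at a time, so that the Gaussian term is not paid for again at each layer.

Section \ref{sec:gain} carries out this recursion, which turns a gain at one sample size into Rosenthal's inequality. Section \ref{sec:char} obtains such a gain by using the weights $i^{-1/p}$ twice, and proves the geometric characterization. The results stated above are deduced in Section \ref{sec:proofs}, which ends with three examples. Section \ref{sec:remarks} mentions two questions that remain.

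\section{A gain at one sample size implies Rosenthal's inequality}\label{sec:gain}

We use the following standard facts from \cite[Chapters 3, 4 and 6]{LT}, in which $1\le q<\infty$.

\begin{itemize}
\item[(a)] The norms $\|G\|_q$ of a centered Gaussian random variable are all equivalent, with constants depending only on $q$. If $X$ and $Y$ are pregaussian and $\E f^2(Y)\le\E f^2(X)$ for all $f\in\B^*$, then $\|G(Y)\|_q\le\|G(X)\|_q$. In particular,
\[
\gamma\big(X\mathbf 1(\|X\|\le u)\big)\le\gamma(X)\quad\text{for }X\in\cS,\ u\ge0.
\]
\item[(b)] (Contraction principle.) If $X_i\in\cS$ are independent and $|a_i|\le|b_i|$, then $\|\sum_ia_iX_i\|_q\le\|\sum_ib_iX_i\|_q$. In particular, $\|S_n(X)\|_q$ is nondecreasing in $n$ for $X\in\cS$.
\item[(c)] (Hoffmann-J\o rgensen's inequality.) If $X_i\in\cS$ are independent, then
\[
\Big\|\sum_iX_i\Big\|_q\le C_q\Big(\E\Big\|\sum_iX_i\Big\|+\Big(\sum_i\E\|X_i\|^q\Big)^{1/q}\Big).
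\]
\end{itemize}
Comparing covariances also gives $\gamma(\sum_ia_iX_i)=|a|\,\gamma(X)$ when the $X_i$ are independent copies of $X\in\cS$.

Write $\Lambda_p(X)=\sup_{t>0}t\,\P(\|X\|>t)^{1/p}$. The first lemma reduces \eqref{wros} to identically distributed summands. It is a variant of the usual Poissonization argument.

\begin{lemma}\label{lem:mix}
Let $p\ge2$, and suppose that
\begin{equation}\label{iid}
\E\|S_n(X)\|\le C\big(n^{1/p}\Lambda_p(X)+\sqrt n\,\gamma(X)\big)\quad\text{for all }X\in\cS,\ n\ge1.
\end{equation}
Then $\B$ satisfies $\wRos(p)$.
\end{lemma}

\begin{proof}
Let $X_1,\dots,X_n\in\cS$ be independent, and let the law of $X$ be the average of their laws. Then $X\in\cS$, and
\[
n^{1/p}\Lambda_p(X)=\Delta_p(X_1,\dots,X_n),\qquad\sqrt n\,\gamma(X)=\gamma\Big(\sum_iX_i\Big).
\]
Take independent random variables $X_{i,k}$ and $I_k$, $1\le i,k\le n$, where $X_{i,k}$ has the law of $X_i$ and $I_k$ is uniform on $\{1,\dots,n\}$. Then $\sum_kX_{I_k,k}$ has the law of $S_n(X)$.

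Let $\delta_i$ be the indicator of the event $i\in\{I_1,\dots,I_n\}$. Given $(I_k)$, deleting the terms whose index $I_k$ has already occurred does not increase the expected norm, by (b). Taking $(\delta_i)$ independent of $(X_i)$ and applying Jensen's inequality, we get
\[
\E\|S_n(X)\|\ge\E\Big\|\sum_i\delta_iX_i\Big\|\ge\big(1-(1-1/n)^n\big)\E\Big\|\sum_iX_i\Big\|\ge\frac12\,\E\Big\|\sum_iX_i\Big\|.
\]
Hence \eqref{wros} follows from \eqref{iid}.
\end{proof}

We now come to the recursion over quantiles.

\begin{proposition}\label{prop:gain}
Let $1\le q<\infty$ and $2<r<\infty$. Suppose that there are an integer $d\ge2$ and constants $0<\lambda<d^{1/r}$ and $A<\infty$ such that
\begin{equation}\label{gain}
\|S_d(X)\|_q\le\lambda\|X\|_q+A\gamma(X)\quad\text{for all }X\in\cS.
\end{equation}
Then $\B$ satisfies $\Ros(r)$.
\end{proposition}

\begin{proof}
Fix $X\in\cS$, put $\Lambda=\Lambda_r(X)$ and $\gamma=\gamma(X)$, and define the quantiles
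\[
u_n=\inf\{t\ge0:\P(\|X\|>t)\le1/n\},\quad n\ge1.
\]
Then $u_1=0$, $\P(\|X\|>u_n)\le1/n$ and $u_n\le\Lambda n^{1/r}$. For $k\ge0$, set
\[
Y_k=X\mathbf 1(\|X\|\le u_{d^k}),\qquad b_k=\|S_{d^k}(Y_k)\|_q .
\]
Note that $Y_k\in\cS$ and $b_0=0$. By the triangle inequality,
\begin{equation}\label{split}
b_{k+1}\le\|S_{d^{k+1}}(Y_k)\|_q+\|S_{d^{k+1}}(Y_{k+1}-Y_k)\|_q .
\end{equation}

The first sum in \eqref{split} consists of $d$ independent copies of $S_{d^k}(Y_k)\in\cS$. By (a), we have $\gamma(S_{d^k}(Y_k))\le d^{k/2}\gamma$. So \eqref{gain} bounds the first term by $\lambda b_k+Ad^{k/2}\gamma$.

In the second sum, each summand has norm at most $u_{d^{k+1}}\le\Lambda d^{(k+1)/r}$ and is nonzero with probability at most $d^{-k}$. The number $R$ of nonzero summands is therefore binomial with mean at most $d$, and so $\E\,\mathrm e^R\le \mathrm e^{(\mathrm e-1)d}$. Hence the second term is at most $C_1\Lambda d^{k/r}$, where $C_1$ depends only on $d$ and $q$.

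We have shown that
\[
b_{k+1}\le\lambda b_k+A\gamma\,d^{k/2}+C_1\Lambda\,d^{k/r},\quad k\ge0.
\]
Since $\lambda<d^{1/r}<d^{1/2}$, iteration gives
\begin{equation}\label{below}
b_k\le\sum_{j=0}^{k-1}\lambda^{k-1-j}\big(A\gamma\,d^{j/2}+C_1\Lambda\,d^{j/r}\big)
\le\frac{A\gamma\,d^{k/2}}{d^{1/2}-\lambda}+\frac{C_1\Lambda\,d^{k/r}}{d^{1/r}-\lambda}.
\end{equation}

For the part above the quantile, with $n=d^k$ we have
\begin{equation}\label{above}
\begin{split}
\E\|S_n(X-Y_k)\|&\le n\,\E\big(\|X\|\mathbf 1(\|X\|>u_n)\big)\\
&\le n\int_0^\infty\min\Big\{\frac1n,\frac{\Lambda^r}{t^r}\Big\}\,\mathrm dt=\frac r{r-1}\,\Lambda n^{1/r}.
\end{split}
\end{equation}
Adding \eqref{below} and \eqref{above} gives \eqref{iid}, with $r$ in place of $p$, when $n$ is a power of $d$. By the monotonicity in (b), it holds for all $n$ with a larger constant. Lemma \ref{lem:mix} now yields $\wRos(r)$.

Markov's inequality gives $\Delta_r(X_1,\dots,X_n)^r\le\sum_i\E\|X_i\|^r$. Together with (c), this proves \eqref{ros}, with exponent $r$, for independent $X_i\in\cS$.

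Next let the $X_i$ be independent, centered and finitely valued. Then $\|\sum_iX_i\|_r\le2\|\sum_i\xi_iX_i\|_r$, and $\xi_iX_i\in\cS$ has the same norm and covariance as $X_i$. So \eqref{ros} holds in this case too.

Finally, let the $X_i$ be independent and pregaussian with $\E\|X_i\|^r<\infty$. Replace each $X_i$ by its conditional expectations with respect to an increasing sequence of finite $\sigma$-fields generating $\sigma(X_i)$. By Jensen's inequality and (a), this does not increase the right-hand side of \eqref{ros}. The left-hand side converges by the martingale convergence theorem.
\end{proof}

\section{Characterizations of spaces satisfying $\Ros(p)$ for some $p>2$}\label{sec:char}

The aim of this section is the geometric part of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:geom}
The space $\B$ satisfies $\Ros(p)$ for some $p>2$ if and only if, for some $n$ and $\varepsilon$, it contains no $(n,\varepsilon)$-system.
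\end{theorem}

We prepare the proof with three lemmas. For a fixed $p\ge2$ and independent copies $X_i$ of $X\in\cS$, write
\[
H_m(X)=\sum_{i=1}^mi^{-1/p}X_i .
\]
Then $H_m(X)\in\cS$ and $\gamma(H_m(X))\le\sqrt m\,\gamma(X)$. We also set
\[
\tau(X)=\sup_{j\ge1}\frac{\|S_j(X)\|_4}{\sqrt j}.
\]
This is finite for $X\in\cS$, because $X$ is bounded, centered and finite-dimensional. Clearly $\|X\|_4\le\tau(X)$ and $\tau(S_j(X))\le\sqrt j\,\tau(X)$.

The first lemma is in the spirit of the submultiplicativity arguments of Maurey and Pisier \cite{MaP}. It exploits the fact that the product of two sequences of order $i^{-1/p}$ is larger than such a sequence by a logarithmic factor.

\begin{lemma}\label{lem:tensor}
Let $p\ge2$, and let $\nu$ be either $\tau$ or $\|\cdot\|_q$ with $1\le q<\infty$. Suppose that
\begin{equation}\label{harm}
\nu(H_m(X))\le K\big(\nu(X)+\sqrt m\,\gamma(X)\big)\quad\text{for all }X\in\cS,\ m\ge1.
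\end{equation}
Then for every $\theta>0$ there are an integer $d\ge2$ and a constant $A$ such that
\[
\nu(S_d(X))\le\theta\,d^{1/p}\nu(X)+A\gamma(X)\quad\text{for all }X\in\cS.
\]
\end{lemma}

\begin{proof}
Both choices of $\nu$ obey the contraction principle (b) for independent copies of $X$. For $\tau$, apply (b) to independent copies of $S_j(X)$ and take the supremum over $j$.

Applying \eqref{harm} first to $H_m(X)$ and then to $X$, we obtain
\[
\nu\big(H_m(H_m(X))\big)\le K^2\nu(X)+(K^2\sqrt m+Km)\gamma(X).
\]
The random variable on the left has the law of $\sum_{i,j\le m}(ij)^{-1/p}X_{ij}$, where the $X_{ij}$ are independent copies of $X$. The number of pairs with $ij\le m$ is
\[
d=\sum_{i=1}^m\lfloor m/i\rfloor\ge m(\ln m-1),
\]
and each of these pairs has coefficient at least $m^{-1/p}$. By the contraction principle,
\[
\nu(S_d(X))\le K^2(m/d)^{1/p}\,d^{1/p}\nu(X)+m^{1/p}(K^2\sqrt m+Km)\gamma(X).
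\]
It remains to choose $m\ge2$ so large that $K^2(m/d)^{1/p}\le\theta$.
\end{proof}

The second lemma is a standard variance bound for empirical processes (compare \cite[Chapter 11]{BLM}). We include the short proof.

\begin{lemma}\label{lem:var}
Let $V_1,\dots,V_L\in\cS$ be independent, and put $Z=\|\sum_jV_j\|$ and $M=\max_j\|V_j\|$. Then
\[
\Var Z\le2\gamma\Big(\sum_jV_j\Big)^2+8\|M\|_2\|Z\|_2 .
\]
\end{lemma}

\begin{proof}
All suprema are over the unit ball of $\B^*$. Put $\sigma^2=\sup_f\sum_j\E f^2(V_j)$, so that $\sigma\le\gamma(\sum_jV_j)$.

Let $f_0$ be a norming functional for $\sum_jV_j$, chosen as a function of this sum. Let $Z_j'$ be the value of $Z$ when $V_j$ is replaced by an independent copy $V_j'$. Then $Z-Z_j'\le f_0(V_j)-f_0(V_j')$. Since $V_j'$ is centered, the Efron--Stein inequality gives
\[
\Var Z\le\sum_j\E(Z-Z_j')_+^2\le\E\sup_f\sum_jf^2(V_j)+\sigma^2 .
\]
We symmetrize, and then apply the comparison theorem for Rademacher processes \cite[Theorem 4.12]{LT} conditionally on $(V_j)$. As $t\mapsto t^2$ is $2M$-Lipschitz on $[-M,M]$, this gives
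\begin{align*}
\E\sup_f\sum_jf^2(V_j)&\le\sigma^2+2\,\E\sup_f\Big|\sum_j\xi_jf^2(V_j)\Big|\\
&\le\sigma^2+8\,\E\Big(M\Big\|\sum_j\xi_jV_j\Big\|\Big).
\end{align*}
The lemma follows from symmetry and the Cauchy--Schwarz inequality.
\end{proof}

For the rest of this section, $H_m$ is taken with $p=2$. The third lemma shows that if $H_m(X)$ is large, then its independent copies are almost orthonormal. The sequence $(i^{-1/2})$ plays the role of the approximate eigenvector in proofs of Krivine's theorem \cite{Kr}.

\begin{lemma}\label{lem:system}
For all $n\ge1$ and $0<\varepsilon<1$ there is $\delta>0$ with the following property. If some $X\in\cS$ and $m\ge1$ satisfy
\[
\E\|H_m(X)\|=1\quad\text{and}\quad\tau(X)+\sqrt m\,\gamma(X)\le\delta,
\]
then $\B$ contains an $(n,\varepsilon)$-system.
\end{lemma}

\begin{proof}
Assume that $\delta\le1/n$. Let $Y_1,\dots,Y_n$ be independent copies of $Y=H_m(X)$. For $b\in\R^n$ with $|b|=1$, put $Z_b=\|\sum_kb_kY_k\|$. By symmetry, $Z_b$ has the law of $\|\sum_{j=1}^{nm}c_jX_j\|$, where the $X_j$ are independent copies of $X$ and $(c_j)$ is the nonincreasing rearrangement of the numbers $|b_k|\,i^{-1/2}$, $k\le n$, $i\le m$.

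First we estimate the mean of $Z_b$. For $t>0$,
\[
\#\{j:c_j\ge t\}=\sum_{k=1}^n\min\{m,\lfloor b_k^2t^{-2}\rfloor\}.
\]
This number is always at most $t^{-2}$, and it is at least $t^{-2}-n$ when $t^{-2}\le m$. Consequently,
\begin{equation}\label{coef}
c_j\le j^{-1/2}\ \text{ for all }j,\qquad c_j\ge(j+n)^{-1/2}\ \text{ for }j\le m-n.
\end{equation}
By \eqref{coef} and the contraction principle,
\begin{align*}
\E Z_b&\le\E\|H_{nm}(X)\|\le1+m^{-1/2}\E\|S_{nm}(X)\|\le1+\sqrt n\,\delta,\\
\E Z_b&\ge\E\Big\|\sum_{n<i\le m}i^{-1/2}X_i\Big\|\ge1-n\,\E\|X\|\ge1-n\delta .
\end{align*}
Thus $|\E Z_b-1|\le n\delta\le 1$.

Next we apply Lemma \ref{lem:var} to $V_j=c_jX_j$. We have $\gamma(\sum_jV_j)=\gamma(Y)\le\delta$, and \eqref{coef} gives
\[
\|M\|_2\le\Big(\sum_j\E\|V_j\|^4\Big)^{1/4}\le\Big(\sum_jj^{-2}\Big)^{1/4}\|X\|_4\le2\delta .
\]
By (c), $\|Z_b\|_2$ is bounded by an absolute constant. Hence, with an absolute constant $C$,
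\begin{equation}\label{conc}
\E(Z_b-1)^2\le C\delta+n^2\delta^2 .
\end{equation}

Put $\eta=\varepsilon/4$, and fix a finite $\eta$-net $\mathcal N$ in the unit sphere of $\R^n$. Suppose that $|Z_b-1|\le\eta$ for all $b\in\mathcal N$. Then $T=\sup_{|b|=1}Z_b$ satisfies $T\le1+\eta+\eta T$, so $T\le1+3\eta\le2$. Also $\inf_{|b|=1}Z_b\ge1-\eta-\eta T\ge1-3\eta$. Thus $Y_1,\dots,Y_n$ satisfy the inequalities in \eqref{sys2}. By \eqref{conc} and Markov's inequality, this happens with probability greater than $1-\varepsilon$ once $\delta$ is small enough in terms of $n$ and $\varepsilon$. We also take $\delta<\varepsilon$, so that $\gamma(Y)<\varepsilon$.

Let $Y$ take the values $y_l$ with probabilities $\pi_l$. The quantity
\[
\gamma(Y)=\Big\|\sum_l\sqrt{\pi_l}\,g_ly_l\Big\|_2
\]
and the probability that $Y_1,\dots,Y_n$ satisfy \eqref{sys2} are both continuous in $(\pi_l)$. So the two strict inequalities persist when $(\pi_l)$ is replaced by a nearby rational probability vector $(N_l/N)$. The sequence in which each $y_l$ is listed $N_l$ times is an $(n,\varepsilon)$-system.
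\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:geom}]
Suppose first that $\B$ satisfies $\Ros(p)$ with $p>2$, and let $x_1,\dots,x_N$ be an $(n,\varepsilon)$-system. Take $I$ uniform on $\{1,\dots,N\}$, and set
\[
X=\xi_1x_I\mathbf 1(\|x_I\|\le2).
\]
By \eqref{sys1} and (a), we have $\gamma(X)\le\varepsilon$. The vectors of a tuple satisfying \eqref{sys2} have norm at most $2$, so they are not affected by the truncation. Therefore
\[
(1-\varepsilon)^2\sqrt n\le\E\|S_n(X)\|\le C\big(n^{1/p}+\varepsilon\sqrt n\big),
\]
where $C$ depends only on $\B$ and $p$. This is impossible when $n$ is large and $\varepsilon$ is small.

Conversely, suppose that $\B$ contains no $(n,\varepsilon)$-system. By Lemma \ref{lem:system} and homogeneity,
\[
\E\|H_m(X)\|\le\delta^{-1}\big(\tau(X)+\sqrt m\,\gamma(X)\big)\quad\text{for all }X\in\cS,\ m\ge1.
\]
Since $\sum_ii^{-2}<\infty$, inequality (c) improves this to
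\begin{equation}\label{h4}
\|H_m(X)\|_4\le K\big(\tau(X)+\sqrt m\,\gamma(X)\big).
\end{equation}
The random variables $H_m(S_j(X))$ and $S_j(H_m(X))$ have the same law. Apply \eqref{h4} to $S_j(X)$, divide by $\sqrt j$, and take the supremum over $j$. The result is \eqref{harm} with $\nu=\tau$. By Lemma \ref{lem:tensor}, there are $d_0$ and $A_0$ such that
\[
\tau(S_{d_0}(X))\le\tfrac14\sqrt{d_0}\,\tau(X)+A_0\gamma(X).
\]

If $j\ge d_0$, then $l=\lceil j/d_0\rceil$ satisfies $j\le ld_0\le2j$ and $l\le j$. Hence
\[
\|S_j(X)\|_4\le\|S_{ld_0}(X)\|_4\le\sqrt l\,\tau(S_{d_0}(X))\le\sqrt j\,\big(\tfrac12\tau(X)+A_0\gamma(X)\big).
\]
If $j<d_0$, then $\|S_j(X)\|_4\le\sqrt j\sqrt{d_0}\,\|X\|_4$. Because $\tau(X)$ is finite, these two bounds give
\[
\tau(X)\le2\sqrt{d_0}\,\|X\|_4+2A_0\gamma(X).
\]
Substituting this into \eqref{h4}, we obtain \eqref{harm} with $\nu=\|\cdot\|_4$ and a new constant. A second application of Lemma \ref{lem:tensor} gives \eqref{gain} with $q=4$ and $\lambda=\frac12\sqrt d$. For $r>2$ close enough to $2$ we have $\lambda<d^{1/r}$, and Proposition \ref{prop:gain} yields $\Ros(r)$.
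\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:open} (Necessity)]
Assume $\wRos(p)$, and fix any $q\in(p,\infty)$. For $X\in\cS$ and $t>0$,
\[
\sum_{i=1}^m\P\big(i^{-1/p}\|X\|>t\big)\le\sum_{i\ge1}\P\big(\|X\|^p/t^p>i\big)\le\frac{\E\|X\|^p}{t^p}.
\]
So \eqref{wros} gives $\E\|H_m(X)\|\le C(\|X\|_p+\sqrt m\,\gamma(X))$. Since $\sum_ii^{-q/p}<\infty$, inequality (c) turns this into \eqref{harm} with $\nu=\|\cdot\|_q$. By Lemma \ref{lem:tensor}, there are $d\ge2$ and $A$ such that
\begin{equation}\label{onestep}
\|S_d(X)\|_q\le\tfrac12\,d^{1/p}\|X\|_q+A\gamma(X)\quad\text{for all }X\in\cS.
\end{equation}
Choose $r>p$ with $\frac12d^{1/p}<d^{1/r}$. Then Proposition \ref{prop:gain} gives $\Ros(r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:open} (Sufficiency)]
Assume $\Ros(r)$ with $r>p$. Let $X_1,\dots,X_n\in\cS$ be independent, and put $\Delta=\Delta_p(X_1,\dots,X_n)$ and $Y_i=X_i\mathbf 1(\|X_i\|\le\Delta)$. Integrating the bound $\sum_i\P(\|X_i\|>t)\le(\Delta/t)^p$, we find
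\[
\sum_i\E\|Y_i\|^r\le\frac r{r-p}\,\Delta^r,\qquad\sum_i\E\|X_i-Y_i\|\le\frac p{p-1}\,\Delta .
\]
Apply $\Ros(r)$ and (a) to $\sum_iY_i$, and the triangle inequality to $\sum_i(X_i-Y_i)$. This gives \eqref{wros}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Conditions (ii) and (iii) are equivalent by Theorem \ref{thm:open}, and (ii) and (iv) are equivalent by Theorem \ref{thm:geom}. Proposition \ref{prop:known} says that (ii) implies (i). It remains to deduce (iii) from (i). By Lemma \ref{lem:mix}, it is enough to prove \eqref{iid} with $p=2$.

Suppose that \eqref{iid} fails for every $C$. After rescaling, we find independent $Y_k\in\cS$, $k\ge1$, such that
\begin{equation}\label{hump}
\Lambda_2(Y_k)+\gamma(Y_k)\le4^{-k}\quad\text{and}\quad\sup_n\frac{\E\|S_n(Y_k)\|}{\sqrt n}\ge k.
\end{equation}
Since $\E\|Y_k\|\le2\Lambda_2(Y_k)$, the series $Y=\sum_kY_k$ converges almost surely and in $L_1$. A series of independent Gaussian variables $\sum_kG(Y_k)$ converges in $L_2$, and its sum has the covariance of $Y$. Thus $Y$ is pregaussian.

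For $j\ge1$ and $t>0$,
\[
\P\Big(\Big\|\sum_{k>j}Y_k\Big\|>t\Big)\le\sum_{k>j}\P\big(\|Y_k\|>2^{-k}t\big)\le\frac{4^{-j}}{t^2}.
\]
As $\sum_{k\le j}Y_k$ is bounded, it follows that $\limsup_{t\to\infty}t^2\P(\|Y\|>t)\le4^{-j}$ for every $j$. So $Y$ satisfies \eqref{nec}, and by (i) it satisfies the CLT.

The CLT implies $\sup_n\E\|S_n(Y)\|/\sqrt n<\infty$; see \cite[Section 10.1]{LT}. But Jensen's inequality gives $\E\|S_n(Y)\|\ge\E\|S_n(Y_k)\|$ for all $n$ and $k$. This contradicts \eqref{hump}.
\end{proof}

The following observation is needed for the corollary and for the first example. Cotype $2$ can be defined by Gaussian averages \cite[Section 9.2]{LT}. So if $\B$ is not of cotype $2$, then for every $\varepsilon>0$ there are nonzero vectors $y_l$ with $\sum_l\|y_l\|^2=1$ and $\|\sum_lg_ly_l\|_2<\varepsilon$. Choosing $y_l/\|y_l\|$ with probability $\|y_l\|^2$ and attaching a random sign, we obtain
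\begin{equation}\label{null}
X\in\cS\quad\text{with}\quad\|X\|=1\ \text{ a.s.}\quad\text{and}\quad\gamma(X)<\varepsilon.
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) By Theorem \ref{thm:main}, $\B$ satisfies $\wRos(2)$. Hence \eqref{onestep} holds with $p=2$ and $q=r$. Let $X$ be a symmetric, finitely valued random variable in $L_r(\mu;\B)$. For almost every $s$ we have $X(s)\in\cS$, and $G(X)(s)$ has the law of $G(X(s))$. Therefore
\[
\|S_d(X(s))\|_r\le\tfrac12\sqrt d\,\|X(s)\|_r+A\|G(X)(s)\|_r .
\]
Take the norm of $L_r(\mu)$ in the variable $s$. By Minkowski's inequality, Fubini's theorem and (a), we get \eqref{gain} in the space $L_r(\mu;\B)$, with $q=r$ and $\lambda=\frac12\sqrt d$. Propositions \ref{prop:gain} and \ref{prop:known} now apply to that space.

(ii) By Theorem \ref{thm:main}, $\B$ satisfies $\Ros(p)$ for some $p>2$. Fix $s\in(2,p)$, and suppose that $\B$ is not of cotype $2$. For $X$ as in \eqref{null}, cotype $s$ and $\Ros(p)$ give
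\[
c\,n^{1/s}\le\E\|S_n(X)\|\le C\big(n^{1/p}+\varepsilon\sqrt n\big),
\]
where $c>0$ and $C$ do not depend on $n$ or $\varepsilon$. Letting $\varepsilon\to0$ and then $n\to\infty$ gives a contradiction.
\end{proof}

Three examples illustrate the results. The first recovers the counterexample of Gin\'e and Zinn \cite{GZ}, and shows that Corollary \ref{cor}(i) fails for $r=2$. By Theorem \ref{thm:main}, an approximate form of the configuration in this example is present in every space without the CLT property.

\begin{example}
Let $\B$ not be of cotype $2$, and fix $n$ and $\varepsilon$. Approximating the probabilities in \eqref{null} by rational numbers, we find unit vectors $z_1,\dots,z_M$ with $\|\sum_ig_iz_i\|_2\le\varepsilon\sqrt M$. For $l\le L$ and $i\le M$, let $x_{l,i}\in\ell_2(\B)$ have $z_i$ in coordinate $l$ and zero elsewhere. These $LM$ vectors satisfy \eqref{sys1}.

An $n$-tuple with distinct values of $l$ is isometrically equivalent to the unit vector basis of $\ell_2^n$. Such tuples form a proportion at least $1-n^2/L$ of all tuples. For $L\ge n^2/\varepsilon$ we therefore have an $(n,\varepsilon)$-system. Hence $\ell_2(\B)$ does not have the CLT property.
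\end{example}

\begin{example}\label{ex:lr}
Let $2<r<\infty$. The space $\ell_r$ satisfies $\Ros(r)$, by the scalar inequality of Rosenthal applied to each coordinate. Let $X$ be uniform on $\{\pm e_1,\dots,\pm e_M\}$. As $M\to\infty$ with $n$ fixed,
\[
\gamma(X)\le M^{1/r-1/2}\|g_1\|_r\to0\quad\text{and}\quad\E\|S_n(X)\|\to n^{1/r}.
\]
So $\Ros(p)$ fails in $\ell_r$ for every $p>r$. By Theorem \ref{thm:open}, $\wRos(r)$ fails as well.
\end{example}

\begin{example}
The $2$-convexified Tsirelson space is of type $2$ and of cotype $s$ for every $s>2$, and it contains no copy of $\ell_2$; see \cite{CS}. By Kwapie\'n's theorem, it is not of cotype $2$. Corollary \ref{cor}(ii) shows that it carries a random variable that satisfies \eqref{nec} but not the CLT.
\end{example}

\section{Further remarks}\label{sec:remarks}

The definition of $\wRos(p)$ makes sense for $1<p<2$, but we do not know whether Theorem \ref{thm:open} extends to that range. The estimate \eqref{below} needs $\lambda<d^{1/2}$, and Lemma \ref{lem:tensor} would then no longer provide this.

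Another problem raised in \cite[Section 10.2]{LT} is to describe the Banach spaces in which the CLT implies the law of the iterated logarithm. We have not addressed that problem here.

\end{document}
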